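\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{sc}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{sc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sec}[1]{\refstepcounter{section}%
\section*{\normalsize\sc\centering\thesection. #1}}
\renewcommand\refname{\normalsize\sc\centering References}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hq}{\hat q}
\newcommand{\Oq}{\mathcal O_q(G)}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}
{\large\bf A DICHOTOMY FOR QUANTUM HOMOGENEOUS SPACES}
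\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a simply connected simple algebraic group and suppose that $q$ is not a root of unity. A generalised Belavin-Drinfeld triple is attached to every action of $U_q(\mathfrak g)$ on a division algebra. It is used to prove a structure theorem for Ore domains with a coaction of $\Oq$: if some non-zero weight-graded ideal contains no non-zero subcomodule, then either the division algebra of fractions contains the function field of a quantum flag manifold, or there is a quantum moment map twisted by a diagram automorphism. The theorem applies to every non-trivial coideal subalgebra of $\Oq$, and thus to the base of every homogeneous coalgebra bundle with total space $\Oq$. It is shown that such a base either fibres rationally over a quantum flag manifold, or is multiplicity free and, birationally, a finite cover of a space defined by the twisted reflection equation. In the second case its spectrum has the form familiar from symmetric spaces. No flatness, finite generation, $*$-structure or classical limit is assumed.
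\end{abstract}

\Sec{Introduction}

Coalgebra Galois extensions \cite{BM} and the modules associated to them \cite{Br2} were introduced for the sake of quantum homogeneous spaces. The Hopf algebra $\Oq$ has few Hopf quotients, so that a coideal subalgebra $B\subseteq\Oq$ can usually be the base of a principal bundle only if the structure group is replaced by a coalgebra \cite{Br1}, \cite{MS}. This raises the question of which spaces are gained in this way.

Two sources of examples have long been known. The first consists of quantum flag manifolds and spaces fibred over them. The second consists of the quantum symmetric spaces, constructed from solutions of the reflection equation by Noumi and his collaborators \cite{No}, and by generators in the work of Letzter \cite{Le}. The relation between these constructions, and their extension to generalised Satake diagrams, is developed in \cite{KS}, \cite{BK}, \cite{DM}, \cite{RV}. In the converse direction there are classifications for $SU_q(2)$ \cite{To}, \cite{DY}, and for coideal subalgebras of $U_q(\mathfrak g)$ which contain the Cartan part \cite{HK2}. For those which meet the Cartan part in a Hopf subalgebra there is a classification inside the Borel part \cite{HK1} and, in general, a theorem on generators \cite{Vo}.

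In the present paper we prove that, for every simple $G$, there is no third source. Let $B\neq k$ be a coideal subalgebra of $\Oq$, let $Q$ be its division algebra of fractions, and replace $B$ by $Q\cap\Oq$. We show in Theorem~\ref{main} that at least one of the following holds:
\begin{itemize}
\item $Q$ contains, equivariantly, the function field of a quantum flag manifold;
\item $B$ is multiplicity free, its weights are governed by an involution of a subset of the Dynkin diagram, and $Q$ has finite degree over the division algebra defined by a family of invertible solutions of a twisted reflection equation.
\end{itemize}
Informally, a proper quantum subgroup of $G$ is either contained in a parabolic subgroup or of symmetric type. This is false for $q=1$, as the principal $SL_2$ in $SL_n$, $n\geq4$, shows. We deduce the result from Theorem~\ref{dich}, which concerns comodule algebras that need be neither embeddable nor homogeneous.

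Our model is Poisson geometry, where homogeneous spaces correspond to Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ \cite{Dr}, and these were described by Karolinsky in terms of generalised Belavin-Drinfeld triples \cite{Ka}, \cite{EL}. An algebra at a fixed value of $q$ has no such Lagrangian subalgebra at hand. We recover the triple instead from the inner skew derivations of its division algebra of fractions. The tools are the two bimodule structures which the braiding gives to a module $V\ot Q$, an instance of the $\alpha$-induction of \cite{LR}, and a leading term argument in the manner of Kharchenko \cite{Kh}. The bimodules are described in Section~2 and the triple is constructed in Section~3. Sections~4 and~5 contain the two main theorems.
\medskip

\noindent{\sc Notation.} We work over a field $k$ of characteristic zero. The simple Lie algebra $\mathfrak g$ has simple roots $\al_i$ and fundamental weights $\varpi_i$, $i\in I$, weight lattice $P$ and longest Weyl group element $w_0$. Short roots satisfy $(\al,\al)=2$, and $\hgt$ is the linear function on $P\ot\mathbb Q$ with $\hgt\al_i=1$. The element $q\in k^\times$ is not a root of unity, and a root of $q$ is fixed in $k$ so that $q^{(\la,\mu)}$ is defined for $\la,\mu\in P$. We put $q_i=q^{(\al_i,\al_i)/2}$, $\hq_i=q_i-q_i^{-1}$ and $\la_i=2(\la,\al_i)/(\al_i,\al_i)$.

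The Hopf algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_\mu$ ($\mu\in P$), with the conventions of \cite{Ja}. Thus $K_i=K_{\al_i}$, $K_\mu E_iK_{-\mu}=q^{(\mu,\al_i)}E_i$, and
$$
[E_i,F_l]=\delta_{il}\frac{K_i-K_i^{-1}}{\hq_i},\quad
\Delta E_i=E_i\ot1+K_i\ot E_i,\quad
\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
$$
The span of the $K_\mu$ is $U^0$. A vector has weight $\nu$ if each $K_\mu$ acts on it by $q^{(\mu,\nu)}$. The letters $V,W$ stand for finite-dimensional $U$-modules spanned by weight vectors. These are semisimple, and $V(\la)$ is the simple one of highest weight $\la$. Their matrix coefficients span $H=\Oq$. A right $H$-comodule algebra is the same as a left $U$-module algebra which is a sum of such modules. We use Sweedler's notation, and $S$ is the antipode. Ore domains are Ore on both sides.

\Sec{The bimodules $V^+$ and $V^-$}

Let $A$ be a $U$-module algebra. An $A$-bimodule is {\em equivariant} if it is a $U$-module and both actions of $A$ are $U$-linear maps. It is {\em simple} if it is non-zero and has no proper non-zero $U$-stable sub-bimodule.

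Recall from \cite[Chapter~7]{Ja} that the braiding of $U$-modules sends $a\ot v$, with $v$ of weight $\nu$, to $\Theta(v\ot K_{-\nu}a)$. Here
$$
\Theta=1\ot1-\sum_i\hq_iF_i\ot E_i+\cdots
$$
is the quasi-R-matrix, whose terms lie in $U^-_{-\beta}\ot U^+_\beta$. The braiding and the reverse braiding give two maps $A\ot V\to V\ot A$. Only finitely many terms of $\Theta^{\pm1}$ act on $V$. Hence these maps are defined, are $U$-linear and satisfy the hexagon identities even if $A$ is not locally finite. Each of them makes the free right $A$-module $V\ot A$ an equivariant bimodule. We denote these bimodules by $V^+$ and $V^-$. They are functorial in $V$, and $(V\ot W)^\pm=V^\pm\ot_AW^\pm$. Put
$$
X(V,W)=V^+\ot_AW^-=V\ot W\ot A.
$$
If $v\in V$ and $w\in W$ have weights $\nu$ and $\nu'$, we say that $v\ot w\ot A$ has {\em biweight} $(\nu,\nu')$ and {\em level} $\hgt(\nu-\nu')$. For $a\in A$ and $b=K_{\nu'-\nu}(a)$ we have
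\begin{equation}\label{act}
\begin{split}
a(v\ot w\ot1)=v\ot w\ot b&-\sum_i\hq_iq^{(\al_i,\nu')}F_iv\ot w\ot E_i(b)\\
&+\sum_i\hq_iq^{-(\al_i,\nu'+\al_i)}v\ot E_iw\ot F_iK_i(b)+\cdots .
\end{split}
\end{equation}
The omitted terms apply at least two of the operators $F_i\ot1$, $1\ot E_i$ to $v\ot w$, so they lower the level by at least two.

\begin{lem}\label{ext}
Suppose that $\xi$ generates the $U$-module $V\ot W$. Let $N$ be an equivariant bimodule and $\varphi:X(V,W)\to N$ a $U$-linear, right $A$-linear map. If $\varphi(a\xi)=a\varphi(\xi)$ for all $a\in A$, then $\varphi$ is left $A$-linear.
\end{lem}

\begin{proof}
The maps $a\ot y\mapsto\varphi(ay)$ and $a\ot y\mapsto a\varphi(y)$ on $A\ot V\ot W$ are $U$-linear and agree on $A\ot\xi$. This subspace generates $A\ot V\ot W$, because
\begin{equation}\label{hopf}
a\ot uy=u_{(2)}\bigl(S^{-1}(u_{(1)})a\ot y\bigr),\qquad u\in U.
\end{equation}
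\end{proof}

For dominant $\la,\mu$, let $\xi\in V(\la)^*\ot V(\mu)$ be the tensor product of a lowest and a highest weight vector. We use the following standard presentation (cf.\ \cite[23.3.6]{Lu}). The vector $\xi$ generates $V(\la)^*\ot V(\mu)$. A vector $n$ of weight $\mu-\la$ in any $U$-module is the image of $\xi$ under a $U$-linear map if and only if
\begin{equation}\label{pres}
E_i^{\la_i+1}n=F_i^{\mu_i+1}n=0\qquad\text{for all }i.
\end{equation}
(Indeed, the module induced from the weight $\mu-\la$ of $U^0$ is the tensor product of a lowest and a highest weight Verma module, and \eqref{pres} imposes the defining relations of their simple quotients.) By \eqref{act}, in $X(V(\la)^*,V(\mu))$ we have
\begin{equation}\label{xi}
a\xi=\xi K_{\la+\mu}(a).
\end{equation}

\Sec{Actions on division algebras}

In this section $Q$ is any $U$-module algebra which is a division algebra, and all bimodules are over $Q$.

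The automorphism $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$ of $U$ reverses the coproduct. Twisting the action by it makes $Q^{\rm op}$ a $U$-module algebra, which we call the {\em mirror} of $Q$.

\begin{definition}
A non-zero $u\in Q$ has {\em type} $(\la,\mu)\in P\times P$ if it has weight $\mu-\la$ and $ua=K_{-\la-\mu}(a)u$ for all $a\in Q$. The set of types which occur is denoted by $\Gamma$.

We call $E_i$ {\em inner} if there is $c_i\in Q$ of weight $\al_i$, and $F_i$ {\em inner} if there is $d_i\in Q$ of weight $-\al_i$, such that, respectively,
$$
E_i(a)=c_ia-K_i(a)c_i,\qquad F_i(a)=ad_i-d_iK_i^{-1}(a)\qquad(a\in Q).
$$
The elements $c_i$ and $d_i$ are allowed to be zero.
\end{definition}

Passing to the mirror exchanges the two notions of innerness, and exchanges the types $(\la,\mu)$ and $(\mu,\la)$.

\begin{lem}\label{types}
(1) $\Gamma$ is the graph of an isometry between two subgroups of $P$.

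(2) If $z\in Q$ has weight $\beta\neq0$ and $za=K_\beta(a)z$ for all $a\in Q$, then $z=0$. In particular $c_i$ and $d_i$ are unique when they exist.

(3) Let $u$ have type $(\la,\mu)$. If $\la_i=0$ then $E_i(u)=0$. If $\la_i\neq0$ then $E_i$ is inner and $E_i(u)=q^{(\al_i,\mu-\la)}(q_i^{2\la_i}-1)uc_i$.
\end{lem}

\begin{proof}
Types add under multiplication and change sign under inversion, so $\Gamma$ is a group. Taking $a=u$ in the definition gives $q^{(\la+\mu,\la-\mu)}=1$. Hence $(\la,\la)=(\mu,\mu)$, and (1) follows. A non-zero $z$ as in (2) would have type $(-\beta,0)$, contrary to (1). The difference of two choices of $c_i$ is such a $z$, and the statement for $d_i$ follows by passing to the mirror.

For (3), apply $E_i$ to $ua=K_{-\la-\mu}(a)u$ and multiply on the left by $u^{-1}$. With $c=u^{-1}E_i(u)$, which has weight $\al_i$, this gives
$$
\bigl(q^{(\al_i,\mu+\la)}-q^{(\al_i,\mu-\la)}\bigr)E_i(a)=ca-K_i(a)c.
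$$
If $\la_i\neq0$ this is the assertion. If $\la_i=0$ then $c=0$ by (2).
\end{proof}

Suppose that $E_i$ is inner, and put
$$
z_{il}=F_l(c_i)-\delta_{il}\hq_i^{-1},\qquad l\in I.
$$
We say that $E_i$ is {\em of flag type} if $z_{il}=0$ for all $l$, and {\em linked} otherwise. The same terms are defined for $F_i$ by means of the mirror.

\begin{prop}\label{triple}
Let $I_+$ and $I_-$ be the sets of those $i$ for which $E_i$, respectively $F_i$, is linked. There is a unique bijection $\tau:I_+\to I_-$ such that $(\al_i,\al_{\tau i})\in\Gamma$ for all $i\in I_+$. It satisfies $(\al_{\tau i},\al_{\tau j})=(\al_i,\al_j)$. Thus $(I_+,I_-,\tau)$ is a generalised Belavin-Drinfeld triple.
\end{prop}

\begin{proof}
Applying $F_l$ to $E_i(a)=c_ia-K_i(a)c_i$ gives
$$
F_lE_i(a)=E_iF_l(a)+F_l(c_i)K_l^{-1}(a)-K_i(a)F_l(c_i).
$$
By the commutation relation this reads $z_{il}K_l^{-1}(a)=K_i(a)z_{il}$. As $z_{il}$ has weight $\al_i-\al_l$, it is either zero or of type $(-\al_i,-\al_l)$.

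Suppose that $z_{il}\neq0$. Then $(\al_i,\al_l)\in\Gamma$, and Lemma~\ref{types}(1) shows that $i$ and $l$ determine each other. By the mirror of Lemma~\ref{types}(3), $F_l$ is inner. Moreover
$$
E_i(d_l)=c_id_l-q^{-(\al_i,\al_l)}d_lc_i=F_l(c_i),
$$
so $F_l$ is linked. We put $\tau i=l$. The same argument in the mirror gives the inverse of $\tau$, and $\tau$ is isometric by Lemma~\ref{types}(1).
\end{proof}

The homogeneous coordinate ring of the quantum flag manifold $G/P_i$, where $P_i$ is a maximal parabolic subgroup, is
$$
R_i=\bigoplus_{m\geq0}V(m\varpi_i)^*.
$$
It is the quotient of the tensor algebra of $V(\varpi_i)^*$ by all simple summands other than the Cartan components. It is a graded domain whose Hilbert function is a polynomial, so it has a graded ring of fractions. The degree zero part of that ring is the {\em function field} $k_q(G/P_i)$. The mirror of such a function field is again one, with $\varpi_i$ replaced by $-w_0\varpi_i$.

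\begin{prop}\label{flag}
If $E_i$ is of flag type, then there is a $U$-linear embedding of $k_q(G/P_i)$ in $Q$.
\end{prop}

\begin{proof}
Write $\varpi=\varpi_i$ and $c=c_i$. Let $L=tQ$ be the bimodule with right basis $t$ and $at=tK_\varpi(a)$. Give $t$ the weight $-\varpi$, and for $b\in Q$ put
$$
F_j(tb)=tF_j(b),\qquad
E_j(tb)=\delta_{ij}\hq_i\,tcb+q^{-(\al_j,\varpi)}tE_j(b).
$$
These operators shift weights correctly and obey the Leibniz rules for the right action. The Leibniz rules for the left action need only be checked on $at$. For $F_j$ this is immediate. For $E_j$, with $b=K_\varpi(a)$, it is the identity
$$
\bigl(q^{(\al_j,\varpi)}-q^{-(\al_j,\varpi)}\bigr)E_j(b)=\delta_{ij}\hq_i\bigl(cb-K_i(b)c\bigr),
$$
which holds by the definition of $c$.

It remains to check the commutation and Serre relations on $L$. In the Hopf algebra defined without these relations the corresponding relators are skew-primitive \cite[Chapter~4]{Ja}, and they vanish on $Q$. It is therefore enough to show that they kill $t$. Since $E_i$ is of flag type,
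$$
[E_j,F_l]t=-\delta_{ij}\hq_i\,tF_l(c)=-\delta_{ij}\delta_{il}t
=\delta_{jl}\frac{K_j-K_j^{-1}}{\hq_j}t.
$$
The Serre relators in the $F_j$ clearly kill $t$. A Serre relator $s$ in the $E_j$ has a weight $\beta\neq0$ and coproduct $s\ot1+K_\beta\ot s$. Write $s(t)=tz$. Then $z$ has weight $\beta$, and applying $s$ to $at=tK_\varpi(a)$ gives $zb=K_\beta(b)z$ for all $b$. So $z=0$ by Lemma~\ref{types}(2). Hence $L$ is an equivariant bimodule.

Since $E_i(c)=(1-q_i^2)c^2$, we have $E_i^2t=0$. Also $E_jt=0$ for $j\neq i$, and $F_jt=0$ for all $j$. Therefore $V=Ut$ is isomorphic to $V(\varpi)^*$. By Lemma~\ref{ext} and \eqref{xi}, the inclusion $V\subseteq L$ extends to a morphism of equivariant bimodules $V^+\to L$. This gives morphisms $(V^{\ot m})^+\to L^{\ot m}=t^mQ$.

Let $y\in V^{\ot m}$ be a lowest weight vector of weight $-m\varpi+\beta$, and let $t^mz$ be its image. From $ay=yK_{m\varpi-\beta}(a)$ we get $zb=K_\beta(b)z$, and $z$ has weight $\beta$. Thus $z=0$ unless $\beta=0$. Consequently the $k$-subalgebra of $\bigoplus_mt^mQ$ generated by $V$ is $R_i$. Its non-zero homogeneous elements are invertible in the skew Laurent ring $\bigoplus_{m\in\mathbb Z}t^mQ$, so $k_q(G/P_i)\subseteq Q$. The embedding is $U$-linear, because the Leibniz rules determine the action on a fraction from the action on its numerator and denominator.
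\end{proof}

\begin{prop}\label{morph}
If $(\la,\mu)\in\Gamma$ and $\la,\mu$ are dominant, then there is a non-zero morphism of equivariant bimodules $V(\mu)^-\to V(\la)^+$.
\end{prop}

\begin{proof}
Let $u$ have type $(\la,\mu)$. If $\la_i\neq0$, then Lemma~\ref{types}(3) and $E_i(c_i^n)=(1-q_i^{2n})c_i^{n+1}$ give
$$
E_i(uc_i^n)=q^{(\al_i,\mu-\la)}\bigl(q_i^{2\la_i}-q_i^{2n}\bigr)uc_i^{n+1}.
$$
Hence $E_i^{\la_i+1}u=0$. By the same lemma this also holds if $\la_i=0$. The mirror statement is $F_i^{\mu_i+1}u=0$. By \eqref{pres} there is a $U$-linear, right $Q$-linear map $\varphi:X(V(\la)^*,V(\mu))\to Q$ with $\varphi(\xi)=u$. It is left linear by \eqref{xi} and Lemma~\ref{ext}. Now compose $\id\ot\varphi$ with the morphism $Q\to V(\la)^+\ot_Q(V(\la)^*)^+$ induced by the coevaluation map.
\end{proof}

\begin{prop}\label{simple}
Let $V$ and $W$ be simple $U$-modules.

(1) If none of the $E_i$, $F_i$ is inner, then $X(V,W)$ is simple.

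(2) If no $E_i$ is of flag type, then $V^+$ is simple.
\end{prop}

\begin{proof}
We treat both cases together, taking $W=k$ in case (2). In case (1), $\Gamma=0$ by Lemma~\ref{types}(3) and its mirror. The central $U$-invariant elements of $Q$ form a field. Extending scalars in $U$, $V$ and $W$ to this field does not change $X=X(V,W)$, so we may assume that it is $k$. By Lemma~\ref{types}(3) and its mirror, the elements of type $(0,0)$ are then scalars.

Filter $X$ by level. By \eqref{act} the associated graded bimodule is a direct sum of $U^0$-equivariant bimodules $(v\ot w)Q$ of rank one. A non-zero morphism from such a summand of biweight $(\nu,\nu')$ to one of biweight $(\eta,\eta')$ is given by an element of type $(\eta-\nu,\nu'-\eta')$. This type is $(0,0)$: in case (1) because $\Gamma=0$, and in case (2) by Lemma~\ref{types}(1). Thus the summands are simple with endomorphism ring $k$, and summands of different biweights are not isomorphic.

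Let $M\subseteq X$ be a non-zero equivariant sub-bimodule. It follows that $\operatorname{gr}M=M_0\ot Q$ for a non-zero bigraded subspace $M_0\subseteq V\ot W$. Choose a bigraded complement $M_1$ to $M_0$. Then $X=M\oplus(M_1\ot Q)$, compatibly with the filtration and with $U^0$. So for $x\in M_0$ of biweight $(\nu,\nu')$ and level $h$ there is an element
$$
m=x\ot1+(\text{terms of level}\leq h-1)\in M
$$
of weight $\nu+\nu'$. The parts of level $h+1$ of $E_im$ and $F_im$ are $(E_i\ot1)x\ot1$ and $(1\ot F_i)x\ot1$. Hence $M_0$ is stable under $E_i\ot1$ and $1\ot F_i$.

Suppose that $(F_i\ot1)x\notin M_0$. Choose a functional $f$ on $V\ot W$, supported in biweight $(\nu-\al_i,\nu')$, which vanishes on $M_0$ and takes the value $1$ on $(F_i\ot1)x$. Then $f\ot\id$ kills the elements of $M$ of level at most $h-1$, and $e=(f\ot\id)(m)\in Q$ has weight $\al_i$. For $a\in Q$ and $b=K_{\nu'-\nu}(a)$, the element $am-mb\in M$ has level at most $h-1$. Applying $f\ot\id$ and using \eqref{act} we find
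$$
-\hq_iq^{(\al_i,\nu')}E_i(b)+K_i(b)e-eb=0.
$$
So $E_i$ is inner, which is a contradiction in case (1). In case (2) we obtain $c_i=-e/\hq_i$. There each $F_lm\in M$ has level at most $h-1$, and applying $f\ot\id$ to it gives $\delta_{il}+F_l(e)=0$. This says that $E_i$ is of flag type, again a contradiction. Hence $M_0$ is stable under $F_i\ot1$.

Finally suppose that $(1\ot E_i)x\notin M_0$, which can happen only in case (1). The same argument, with $f$ supported in biweight $(\nu,\nu'+\al_i)$, gives an element $e$ of weight $-\al_i$ such that
$$
\hq_iq^{-(\al_i,\nu'+\al_i)}F_iK_i(b)+K_i(b)e-eb=0
$$
for all $b\in Q$. So $F_i$ is inner, a contradiction. Therefore $M_0$ is a non-zero $U\ot U$-submodule of $V\ot W$. It follows that $M_0=V\ot W$ and $M=X$.
\end{proof}

\Sec{Flag manifolds and moment maps}

In this section $A$ is an $H$-comodule algebra which is an Ore domain, and $Q$ is its division algebra of fractions. Automorphisms and skew derivations extend uniquely to $Q$, and in this way $Q$ is a $U$-module algebra. The bimodules are still taken over $Q$.

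\begin{definition}
A non-zero weight vector $a\in A$ is {\em movable} if the ideal $AaA$ contains no non-zero $U$-submodule.
\end{definition}

\begin{example}\label{mov}
{\rm Suppose that $U$ acts non-trivially on $A$, and that some ideal $\mathfrak m$ of finite codimension contains no non-zero $U$-submodule. Then $A$ has a movable element. Indeed, the powers of a highest weight vector of weight $\gamma\neq0$ generate copies of all the $V(n\gamma)$, and infinitely many of these have the weight $0$. So the zero weight space of $A$ is infinite-dimensional, and it meets $\mathfrak m$ non-trivially.}
\end{example}

\begin{lem}\label{ideal}
Let $\la,\mu$ be dominant, and let $a\in A$ be a non-zero vector of weight $\mu-\la$ which satisfies \eqref{pres}. If $X(V(\la)^*,V(\mu))$ is simple, then $a$ is not movable.
\end{lem}

\begin{proof}
Put $Y=V(\la)^*\ot V(\mu)$ and $X=Y\ot Q$. There is a $U$-linear, right $Q$-linear map $\varphi:X\to Q$ with $\varphi(\xi)=a$, and it sends $Y\ot A$ to $A$. Let
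$$
N=\{x\in X\;|\;\varphi(bx)=0\text{ for all }b\in A\}.
$$
This is a right $Q$-subspace and a left $A$-submodule, and it is $U$-stable by \eqref{hopf}. A non-zero $b\in A$ acts injectively on $N$, hence bijectively, since $N$ has finite right dimension. Thus $N$ is an equivariant sub-bimodule. As $\xi\notin N$, we have $N=0$.

Identify the right $Q$-linear functionals on $X$ with $\operatorname{Hom}_k(Y,Q)=Q\ot Y^*$. Let $D\subseteq A\ot Y^*$ be the span of the functionals
$$
y\mapsto b'\varphi(by),\qquad b,b'\in A.
$$
It is a left $A$-submodule. It is also $U$-stable, being the image of a $U$-linear map defined on $A\ot A$. The equality $N=0$ means that $QD=Q\ot Y^*$. Clearing left denominators, we see that
$$
A'=\{b\in A\;|\;b\ot Y^*\subseteq D\}
$$
is non-zero. It is $U$-stable, because $ub\ot f=u_{(1)}(b\ot S(u_{(2)})f)$. By \eqref{xi},
$$
b'\varphi(b\xi)=b'aK_{\la+\mu}(b),
$$
so every element of $D$ maps $\xi$ into $AaA$. Hence $A'\subseteq AaA$.
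\end{proof}

\begin{theorem}\label{dich}
Let $A$ be an $\Oq$-comodule algebra which is an Ore domain and has a movable element, and let $Q$ be its division algebra of fractions. Then at least one of the following holds.

(a) For some $i$ there is a $U$-linear embedding $k_q(G/P_i)\subseteq Q$.

(b) $V^+$ is simple for every simple $V$, and there is an automorphism $\tau$ of the Dynkin diagram such that, for every dominant $\la$ in the root lattice, there is an isomorphism of equivariant $Q$-bimodules
$$
\kappa_\la:V(\tau\la)^-\longrightarrow V(\la)^+.
$$
\end{theorem}

\begin{proof}
Assume that (a) fails. By Proposition~\ref{flag} and its mirror, no $E_i$ or $F_i$ is of flag type. So every inner $E_i$ or $F_i$ is linked, and by Proposition~\ref{simple}(2) the bimodules $V^+$ with $V$ simple are simple.

A movable element satisfies the conditions of Lemma~\ref{ideal} for suitable large $\la,\mu$, since $A$ is locally finite. Hence some $X(V(\la)^*,V(\mu))$ is not simple. By Proposition~\ref{simple}(1) some $E_i$ or $F_i$ is inner. Therefore the sets $I_\pm$ of Proposition~\ref{triple} are non-empty.

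Let $i\in I_+$ and $(\al_i,\al_j)\neq0$. Since $(\al_i,\al_{\tau i})\in\Gamma$, Lemma~\ref{types}(3) shows that $E_j$ is inner, so $j\in I_+$. The Dynkin diagram is connected, so $I_+=I$ and $\tau$ is a diagram automorphism. Consequently $(\la,\tau\la)\in\Gamma$ for every $\la$ in the root lattice. For dominant $\la$, Proposition~\ref{morph} gives a non-zero morphism $\kappa_\la$. It is onto because $V(\la)^+$ is simple. It is then bijective, because both sides have the same right dimension.
\end{proof}

\begin{remark}
{\rm As a matrix with entries in $Q$, $\kappa_\la$ intertwines the actions on $Q$ of the two families of $L$-operators of $U$. For $\tau=\id$ this is the identity which defines a quantum moment map (cf.\ \cite{BBJ}, \cite{Sa}), here for representations of the adjoint group. It is in this sense that (b) provides a twisted moment map.}
\end{remark}

\Sec{The structure of quantum homogeneous spaces}

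A right coideal subalgebra $B\subseteq H$ is the same as a subalgebra stable under the action $uh=h_{(1)}\langle u,h_{(2)}\rangle$. The algebra $H$ is a domain of finite Gelfand-Kirillov dimension \cite{Jo}, \cite{BG}. Hence all its subalgebras are Ore domains, and the division algebra of fractions $Q$ of $B$ lies in that of $H$. We call $B$ {\em saturated} if $B=Q\cap H$. Every $B$ is contained in the saturated coideal subalgebra $Q\cap H$, which has the same division algebra of fractions.

\begin{example}\label{gal}
{\rm Let $\pi:H\to C$ be a quotient coalgebra and right $H$-module, and let $\rho=(\pi\ot\id)\circ\Delta$. Then
$$
B=\{b\in H\;|\;\rho(bh)=(1\ot b)\rho(h)\text{ for all }h\in H\}
$$
is a right coideal subalgebra. It is saturated: if $b_1h\in B$ with $0\neq b_1\in B$ and $h\in H$, then cancelling $1\ot b_1$ shows that $h\in B$. Thus the bases of homogeneous $C$-Galois extensions with total space $H$ are saturated. In \cite{Br2} the coalgebra coacts on the right. The two conventions are exchanged by the transposition of $H$, which preserves the product and reverses the coproduct.}
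\end{example}

Let $t^\la\in\operatorname{End}(V(\la))\ot H$ be the matrix of coefficients of $V(\la)$. Form the bimodules $V^\pm$ over $B$ and apply $-\ot_Bk$, using the counit. This gives two representations $l^\pm$ of $B$ on $V$. They are the restrictions to $B$ of the representations of $H$ defined by the two R-matrices.

\begin{theorem}\label{main}
Let $B\neq k$ be a saturated right coideal subalgebra of $\Oq$, with division algebra of fractions $Q$. Suppose that no $k_q(G/P_i)$ embeds $U$-linearly in $Q$. Then there is a diagram automorphism $\tau$ such that the following hold.

(1) $B$ is multiplicity free: $B\cong\bigoplus_{\gamma\in\Lambda}V(\gamma)^*$ for a monoid $\Lambda$ of dominant weights.

(2) For every dominant $\la$ in the root lattice there is a linear isomorphism $J_\la:V(\tau\la)\to V(\la)$ such that the entries of $S(t^\la)J_\la t^{\tau\la}$ lie in $B$ and
\begin{equation}\label{re}
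J_\la\,l^-(b)=l^+(b)\,J_\la\qquad\text{for all }b\in B.
\end{equation}

(3) Put $\sigma=-w_0\tau$. There is a $\sigma$-stable subset $I_\circ\subseteq I$ on which $\sigma^2$ is the identity, such that
$$
\mathbb Q\Lambda=\operatorname{span}_{\mathbb Q}\{\varpi_i+\varpi_{\sigma i}\;|\;i\in I_\circ\}.
$$

(4) Let $B_J\subseteq B$ be the coideal subalgebra generated by the entries in (2), and $Q_J$ its division algebra of fractions. Then $Q$ is finite-dimensional as a right $Q_J$-space.
\end{theorem}

\begin{proof}
Since $\eps(uh)=\langle u,h\rangle$, the kernel of $\eps$ contains no non-zero $U$-submodule. The invariants of $H$ are the scalars, so $U$ acts non-trivially on $B$. By Example~\ref{mov}, $B$ has a movable element. Hence we are in case (b) of Theorem~\ref{dich}, which provides $\tau$ and the $\kappa_\la$.

(1) Let $a\in B$ be a non-zero lowest weight vector of weight $-\gamma$. The bimodule $X(V(\gamma)^*,k)=(V(\gamma)^*)^+$ over $Q$ is simple, so $a$ is not movable, by Lemma~\ref{ideal}. Thus $\eps(a)\neq0$. So $\eps$ is injective on the space of lowest weight vectors of each weight, and $B$ is multiplicity free. Products of lowest weight vectors are lowest weight vectors, so $\Lambda$ is a monoid. For $\gamma\in\Lambda$ let $a_\gamma$ be the lowest weight vector of weight $-\gamma$ with $\eps(a_\gamma)=1$.

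(2) Every finite-dimensional $U$-submodule $Y\subseteq Q$ lies in $B$. Indeed, $\{h\in H\,|\,Yh\subseteq H\}$ is a right ideal. It is non-zero by the Ore condition and $U$-stable by \eqref{hopf}. By the fundamental theorem on Hopf modules it equals $H$, so $Y\subseteq Q\cap H=B$.

The matrix entries of a $U$-linear, right $Q$-linear map $W\ot Q\to V\ot Q$ span a finite-dimensional $U$-submodule of $Q$. Hence $\kappa_\la$ and $\kappa_\la^{-1}$ have entries in $B$, and they restrict to mutually inverse maps of $B$-bimodules. Applying $-\ot_Bk$ gives an isomorphism $J_\la=\eps(\kappa_\la)$ which satisfies \eqref{re}. In terms of entries, the colinearity of $\kappa=\kappa_\la$ reads
$$
\sum_s(1\ot t^\la_{rs})\Delta(\kappa_{sj})=\sum_s\kappa_{rs}\ot t^{\tau\la}_{sj}.
$$
Applying $\eps\ot\id$ gives $t^\la\kappa_\la=J_\la t^{\tau\la}$, that is, $\kappa_\la=S(t^\la)J_\la t^{\tau\la}$.

(3) Let $\gamma\in\Lambda$. All the $F_i$ kill $a_\gamma$, so $l^-(a_\gamma)$ is diagonal, and it acts on the weight $\nu$ by $q^{-(\nu,\gamma)}$. The operator $l^+(a_\gamma)$ acts on the weight $\nu$ by $q^{(\nu,\gamma)}$ plus terms which lower the weight. By \eqref{re} the two operators have the same eigenvalues. The lowest weight of $V(\tau\la)$ is $-\sigma\la$, so comparing the largest exponents gives
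$$
(\la,\gamma)=(\sigma\la,\gamma).
$$
The weights $\la$ span $P\ot\mathbb Q$, so $\sigma\gamma=\gamma$.

Let $I_\bullet$ be the set of those $i$ with $(\al_i,\Lambda)=0$, and let $I_\circ$ be its complement. Both sets are $\sigma$-stable. Let $\mathfrak a$ be the rational span of the $\varpi_i$, $i\in I_\circ$. The orthogonal projection $p$ onto $\mathfrak a$ commutes with $\sigma$, and its kernel is spanned by the $\al_i$, $i\in I_\bullet$. We have shown that $\Lambda\subseteq\mathfrak a^\sigma$. Let $\Lambda_J\subseteq\Lambda$ be the monoid which belongs to $B_J$. We claim that
\begin{equation}\label{proj}
p(\la+\sigma\la)\in\Lambda_J
\end{equation}
for every dominant $\la$ in the root lattice.

Choose $\gamma\in\Lambda$ with $(\al_i,\gamma)>0$ for all $i\in I_\circ$, and let $w$ be a lowest weight vector of $V(\tau\la)$. By \eqref{re}, $J_\la w$ is an eigenvector of $l^+(a_\gamma)$ with eigenvalue $q^{(\la,\gamma)}$. Let $\nu$ be a maximal weight among those which occur in $J_\la w$. Triangularity gives $(\nu,\gamma)=(\la,\gamma)$. So $\la-\nu$ is a sum of roots $\al_i$ with $i\in I_\bullet$.

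The corresponding entry of $\kappa_\la$ is non-zero and has weight $-\sigma\la-\nu$. The span of the entries of $\kappa_\la$ is a $U$-submodule of $B_J$, and all its weights are at least $-\sigma\la-\la$ in the dominance order. Applying suitable $F_i$ to our entry we reach a lowest weight vector of some weight $-\delta$, where $\delta\in\Lambda_J$ and
$$
\sigma\la+\nu\leq\delta\leq\sigma\la+\la .
$$
Hence $\la+\sigma\la-\delta\in\ker p$. As $\delta\in\mathfrak a$, this proves \eqref{proj}. We now have
$$
(1+\sigma)\mathfrak a\subseteq\mathbb Q\Lambda_J\subseteq\mathbb Q\Lambda\subseteq\mathfrak a^\sigma\subseteq(1+\sigma)\mathfrak a,
$$
so all these spaces are equal. In particular $(1-\sigma)(1+\sigma)=0$ on $\mathfrak a$, and $\sigma^2$ is the identity on $I_\circ$.

(4) Let $B_n$ be the sum of the summands $V(\gamma)^*$ of $B$ with $\hgt\gamma\leq n$. This is an algebra filtration. Put $r=\dim\mathbb Q\Lambda$, and let $N$ be the number of positive roots which are not orthogonal to $\mathfrak a$. By (1) and Weyl's dimension formula there is a constant $C_1$ with
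$$
\dim B_n\leq C_1n^{r+N}\qquad(n\geq1).
$$
Choose a basis $\delta_1,\dots,\delta_r$ of $\mathbb Q\Lambda$ inside $\Lambda_J$. Each of the $N$ roots has a positive scalar product with some $\delta_s$. Hence the weights $\sum m_s\delta_s$ with $m\leq m_s\leq2m$ give at least $m^r$ summands of $B_J$, each of dimension at least a fixed multiple of $m^N$. So there is $C_2>0$ such that
$$
\dim(B_J\cap B_n)\geq C_2n^{r+N}
$$
for all large $n$.

If $b_1,\dots,b_d\in B_{n_0}$ are right linearly independent over $Q_J$, then $d\dim(B_J\cap B_n)\leq\dim B_{n+n_0}$ for all $n$. Hence $d\leq C_1/C_2$, and the right $Q_J$-space $BQ_J$ is finite-dimensional. Left multiplication by a non-zero element of $B$ is injective on it, hence bijective. So $BQ_J$ is a non-zero left ideal of $Q$, and $BQ_J=Q$.
\end{proof}

Taking for $b$ in \eqref{re} the entries of $S(t^\mu)J_\mu t^{\tau\mu}$, one obtains an equation in which $J_\la$ and $J_\mu$ alternate with four R-matrices. This is the $\tau$-twisted reflection equation, and $B_J$ is the algebra which Noumi's construction \cite{No}, \cite{KS} attaches to its solution. Theorem~\ref{main} is thus a converse to that construction. In view of Example~\ref{gal} it applies to all homogeneous coalgebra Galois extensions with total space $\Oq$. Since multiplicity freeness passes from $Q\cap H$ to $B$, we also obtain

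\begin{corollary}
If some simple comodule occurs more than once in a right coideal subalgebra $B$ of $\Oq$, then the division algebra of fractions of $B$ contains the function field of a quantum flag manifold as a $U$-module subalgebra.
\end{corollary}

\begin{remark}
{\rm Theorem~\ref{main} is a structure theorem rather than a list. We have not described the fibres over the flag manifold in the first alternative, nor enumerated the families $J_\la$ in the second. We also do not know whether the assumption of a movable element can be dropped from Theorem~\ref{dich} for homogeneous spaces without finite-dimensional representations.}
\end{remark}

\end{document}
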